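\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Nonexistence of small breathers in deformed Sine Gordon models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical work suggests that the deformed Sine Gordon models of Bazeia et al have breathers only when they reduce to the Sine Gordon model. We prove this for one-humped breathers of small amplitude and of frequency just below the mass. The result holds at every vacuum of the first class of models for every positive integer $n\ne2$, and so it includes the $n=1$ model with its long-lived quasi-breathers. It also holds at the vacuum $\pi/2$ for every real $n>0$, $n\neq2$, and at the nonzero vacua of the second class. The proof has two steps, neither of which needs the potential to be even or generic. We show that a sequence of small breathers forces infinitely many poles of the exponential tail series to cancel. We then show that these cancellations impose congruences on the kink modulo large primes. The deformed models violate the congruences.
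\end{abstract}

\section{Introduction}

Bazeia et al \cite{Bazeia} deformed the Sine Gordon model into two families of field theories in (1+1) dimensions. The equation of motion is $\varphi_{tt}-\varphi_{xx}+V'(\varphi)=0$, where the first class has
\begin{equation}\label{potone}
V=\frac{2}{n^2}\tan^2\varphi\,(1-\sin^n\varphi)^2
\end{equation}
and the second class has
\begin{equation}\label{pottwo}
V=\frac1{2n^2}\,\varphi^{2-2n}\sin^2(\varphi^n).
\end{equation}
The Sine Gordon values are $n=2$ and $n=1$, respectively. Up to symmetry, (\ref{potone}) has the two vacua $0$ and $\pi/2$. The vacua of (\ref{pottwo}) are the solutions of $\varphi^n=k\pi$, $k\in\Z$.

Alibek, Myrzakulov and Zakrzewski \cite{AMZ} evolved kink-antikink pairs of the first class numerically. The pairs annihilated quickly for $n\ge3$, while for $n=1$ they formed slowly decaying `quasi-breathers'. The authors concluded that true breathers probably exist only for $n=2$. The same potentials, with real $n$ and $|\sin\varphi|^n$, later became the basic example of quasi-integrability \cite{FZ}.

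Such a conclusion is hard to prove, because the radiation of a small quasi-breather lies beyond all orders in its amplitude \cite{SK}. Denzler \cite{Denzler} and Birnir, McKean and Weinstein \cite{BMW} showed that the Sine Gordon family of breathers does not persist under small perturbations. Kowalczyk, Martel and Mu\~noz \cite{KMM} excluded small breathers that are odd in $x$, for even potentials. Kowalczyk and Martel \cite{KM} described the possible profiles of small breathers without deciding their existence.

Two works are closest to ours. Kichenassamy \cite{Ki} introduced the tail series used below and studied its poles. He singled out the Sine Gordon model under the assumption that the small amplitude expansion converges in a prescribed, rather large, complex disc. Gomide, Guardia, Seara and Zeng \cite{GGSZ} proved that an even analytic potential has no small single-bump breathers if a certain Stokes constant is nonzero, and that this holds generically. They proposed computer-assisted proofs as the way to treat a given potential. Their theorem therefore does not decide the question for a given $n$. It also does not apply at the vacuum $0$ of the $n=1$ model, where the potential is not even.

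In this paper a \emph{breather} about a vacuum $\varphi_0$ is a nonconstant, real, time-periodic $C^2$ solution such that $\varphi-\varphi_0$ and its first derivatives are square integrable over $\mathbb R$ times a period. Its \emph{amplitude} is $\sup|\varphi-\varphi_0|$. Let $q(x)$ be the modulus of its first Fourier coefficient in time. We call the breather \emph{one-humped} if there are no points $x_1<x_2<x_3$ with $q(x_2)<\frac12\min\{q(x_1),q(x_3)\}$. The Sine Gordon breathers are one-humped, and their frequency tends to the mass $m_0=V''(\varphi_0)^{1/2}$ as their amplitude tends to zero.

\begin{theorem}\label{main}
Consider one of the following:
\begin{itemize}
\item[(a)] the potential (\ref{potone}) with a positive integer $n\ne2$, and any vacuum;
\item[(b)] the potential (\ref{potone}) with a real $n>0$, $n\ne2$, and the vacuum $\pi/2$;
\item[(c)] the potential (\ref{pottwo}) with an integer $n\ge2$, and any nonzero vacuum.
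\end{itemize}
Then there is $\varepsilon>0$ such that no one-humped breather has amplitude less than $\varepsilon$ and frequency in $(m_0-\varepsilon,m_0)$.
\end{theorem}

In the next section we give two necessary conditions for small breathers in a general analytic model. We then apply them to $n=1$, treat $n\geq 3$ at the vacuum $0$, and turn to general $n$. The proof of the first condition is longer than the rest and is given in section \ref{poles}. The last section says what remains open.

\section{Breathers}\label{breathers}

Let $u$ be the deviation from a vacuum at which $V$ is analytic, and choose units in which $m_0=1$. Write
\[
f(u)=V'(u)=u+N(u),\qquad N(u)=f_2u^2+f_3u^3+\cdots,\qquad \gamma=\tfrac{10}{3}f_2^2-3f_3 .
\]
The vacuum is \emph{focusing} if $\gamma>0$. For a breather of frequency $\omega$ we rescale $x$ and $t$ by $\omega$. The period becomes $2\pi$ and
\begin{equation}\label{eq}
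u_{tt}-u_{xx}+Mf(u)=0,\qquad M=\omega^{-2}=1+\kappa^2 .
\end{equation}
With a bar denoting the time average, we have at every $x$
\begin{equation}\label{flux}
\overline{u_t^2+u_x^2}=2M\,\overline{V(u)},
\end{equation}
since the difference of the two sides is independent of $x$ and integrable. We say that $V$ \emph{has small breathers} if there is a sequence of one-humped breathers whose amplitudes tend to $0$ and for which $\kappa\to0^+$.

Following \cite{Ki}, we look for the tail of a breather in the form $U(z,w)$, where $z$ and $w$ are multiples of $e^{-\kappa x+it}$ and $e^{-\kappa x-it}$. Then (\ref{eq}) becomes
\begin{equation}\label{tail}
(E^2+\eta\Gamma)U=f(U),\qquad E=z\partial_z+w\partial_w,\quad \Gamma=4zw\,\partial_z\partial_w,\quad \eta=-1/M .
\end{equation}
The formal solution $U=\sum b_{jk}(\eta)z^jw^k=z+w+\cdots$ is determined by
\begin{equation}\label{rec}
\big((j+k)^2-1+4\eta jk\big)\,b_{jk}=[z^jw^k]\,N(U),
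\end{equation}
where square brackets extract a coefficient. Each $b_{jk}$ is a rational function of $\eta$. For $|j-k|\ge2$ the factor on the left can vanish only at imaginary $\kappa$, where there are no breathers. Our first condition says that the breathers nevertheless detect these poles.

\begin{theorem}\label{cancel}
Suppose that $\gamma>0$ and that $V$ has small breathers. Let $d\ge2$. Then for all sufficiently large $m\equiv d \pmod 2$, no $b_{jk}$ with $j+k\le m$ has a pole at
\[
\eta=-\frac{m^2-1}{m^2-d^2}.
\]
\end{theorem}

The right side of (\ref{rec}) is $\binom mjf_m$ plus a polynomial in $f_2,\dots,f_{m-1}$, where $m=j+k$. Taking $d=2$ and $d=3$, we see that for all large $m$ the coefficient $f_m$ is a universal polynomial over $\Q$ in the preceding ones. So the focusing potentials with small breathers lie in a countable union of finite-dimensional families.

Since we do not know how large $m$ must be, we need a way of testing the poles at arbitrarily high order. We do this with the static kink, expanded in $z=e^{x}$. Put $D=z\,d/dz$ and define power series $K=z+\cdots$, $\psi$ and $W$ by
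\[
D^2K=f(K),\qquad \psi=DK=\sqrt{2V(K)},\qquad W=\int_0^K\sqrt{2V(u)}\,du .
\]
Thus $W$ is the Bogomolny superpotential evaluated on the kink, and $DW=\psi^2$.

Given a prime $p$, we embed the field generated by the $f_i$ in the $p$-adic numbers $\Q_p$ and call an element \emph{integral} if it lies in $\Z_p$. For a rational number this means that $p$ does not divide its denominator.

\begin{theorem}\label{cong}
Suppose that $\gamma>0$ and that $V$ has small breathers. The following holds for every sufficiently large prime $p$ and every such embedding. Let $m=p-1$, or let $V$ be even and $m=2p-1$. Assume that $\psi$ is integral through degree $m$, and that $f^{(i)}(K)$ is integral through degree $m-i$ for each $i\ge1$. Then
\begin{equation}\label{c1}
[z^{m+1}]\,W\in\Z_p .
\end{equation}
If $V$ is even and $m=2p-1$, then also
\begin{equation}\label{c2}
[z^{2p}]\,\frac{W^2}{\psi^2}\equiv0\pmod p .
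\end{equation}
\end{theorem}

\begin{proof}
Take $(j,k)=(\frac{p+1}2,\frac{p-3}2)$ in the first case and $(j,k)=(p+1,p-2)$ in the second. Theorem \ref{cancel}, with $d=2$ or $3$, shows that (\ref{tail}) has a solution $U$ through degree $m$ at $\eta=-(m^2-1)/4jk$. This solution is odd if $V$ is even. The number $\eta$ is $p$ times a unit, so it is $p$-adically small. At $\eta=0$ the solution is $K(z+w)$, and we expand about it.

Let $T=zw/(z+w)^2$ and $L=E^2-f'(K)$, where series in one variable are evaluated at $z+w$. For any such series $g$ we have $Eg=Dg$, $L(T^ig)=T^iLg$ and
\[
\Gamma K=4T(D-1)\psi,\qquad \Gamma(Tg)=4T(D-1)g+4T^2(D-2)(D-3)g .
\]
The terms of order $\eta$ and $\eta^2$ in the expansion are therefore $U_1=Tg$ and $U_2=Tg_1+T^2g_2$, where
\[
Lg=-4(D-1)\psi,\qquad Lg_1=-4(D-1)g,\qquad Lg_2=-4(D-2)(D-3)g+\tfrac12f''(K)g^2 .
\]
Here $g$ and $g_1$ vanish to second order and $g_2$ to fourth order. The difference $v=U-K$ satisfies
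\[
(L+\eta\Gamma)v=-\eta\Gamma K+F,\qquad F=\sum_{i\ge2}f^{(i)}(K)\,v^i/i!\,,
\]
and hence
\begin{align}
(L+\eta\Gamma)(v-\eta U_1)&=-\eta^2\Gamma U_1+F,\label{r1}\\
(L+\eta\Gamma)(v-\eta U_1-\eta^2U_2)&=-\eta^3\Gamma U_2+F-\tfrac12\eta^2f''(K)U_1^2 .\label{r2}
\end{align}
In degree $l$ the diagonal part of $L+\eta\Gamma$ is congruent to $l^2-1$. This is a unit for $2\le l<m$, because in the second case only odd $l$ occur. By induction on the degree, in degrees below $m$ the series $g,g_1,g_2$ are integral, and $v$, $v-\eta U_1$, $v-\eta U_1-\eta^2U_2$ are divisible by $p$, $p^2$, $p^3$, respectively.

Now take the coefficient of $z^jw^k$ in (\ref{r1}) and (\ref{r2}). There the diagonal part vanishes. As $jk$ is a unit, we find that
\begin{equation}\label{int}
\binom{m-2}{j-1}[z^m]g\in\Z_p,\qquad \binom{m-2}{j-1}[z^m]g_1+\binom{m-4}{j-2}[z^m]g_2\in\Z_p .
\end{equation}
By Lucas' theorem the first binomial coefficient is a unit, so $g$ is integral through degree $m$. Since $L\psi=0$, the equation for $g$ integrates to
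\begin{equation}\label{wr}
\psi Dg-gD\psi=4W-2\psi^2 .
\end{equation}
Hence $W$ is integral through degree $m+1$, which proves (\ref{c1}).

In the second case $\binom{m-4}{j-2}=\binom{2p-5}{p-1}$ is divisible by $p$, and $p\,[z^m]g_2$ is integral. So (\ref{int}) shows that $g_1$ is also integral through degree $m$. Write $\langle\cdot\rangle=[z^{2p}]$, and note that $\langle DX\rangle\equiv0$ modulo $p$ whenever $\langle X\rangle$ is integral. Then
\[
-4\langle\psi(D-1)g\rangle=\langle D(\psi Dg_1-g_1D\psi)\rangle\equiv0 .
\]
On the other hand, (\ref{wr}) gives
\[
\psi Dg=D\big(\tfrac12\psi g-W\big)+2W,\qquad \psi g=D\big(Wg/\psi\big)+2W-4W^2/\psi^2 .
\]
Therefore $\langle\psi(D-1)g\rangle\equiv4\langle W^2/\psi^2\rangle$, which proves (\ref{c2}).
\end{proof}

As a check, take the Sine Gordon potential $V=\frac18\sin^22u$. Then $K=\arctan z$, $W=z^2/2(1+z^2)$ and $W^2/\psi^2=z^2/4$. Both conditions hold, as they must.

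\section{$n=1$ model}

At the vacuum $0$, in units of the mass, $V=\frac12\tan^2u\,(1-\sin u)^2$. So $f_2=-3$, $f_3=\frac{10}3$ and $\gamma=20>0$. The kink is given by
\[
\sin K=\frac z{1+z},\qquad \cos K=\frac{\sqrt{1+2z}}{1+z}.
\]
For odd $p$ these series are integral. So are $\psi$ and all $f^{(i)}(K)$, which are polynomials in $\sin K$ and $(\cos K)^{\pm1}$ with integer coefficients. We have
\[
\psi^2=\frac{z^2}{(1+z)^2(1+2z)}=\frac1{1+2z}-\frac1{(1+z)^2},
\]
and Fermat's little theorem gives
\[
p\,[z^p]W=[z^p]\psi^2=p+1-2^p\equiv-1\pmod p .
\]
Thus (\ref{c1}) fails for every odd prime, and the $n=1$ model has no small breathers about $0$.

\section{$n\ge3$ models}

At the vacuum $0$ we now have $V=\frac12u^2+\frac13u^4+O(u^5)$, so $\gamma=-4$. In this case the classical virial argument is enough. Multiply (\ref{eq}) by $u$, integrate, and use (\ref{flux}). For any frequency this gives
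\[
\iint\Big(2u_x^2+M\big(uV'(u)-2V(u)\big)\Big)\,dx\,dt=0 .
\]
Since $uV'-2V=\frac23u^4+O(u^5)$, there is no breather of sufficiently small amplitude, whatever its shape and period. The opposite signs of $\gamma$ for $n=1$ and $n\ge3$ are consistent with the different behaviour of these models seen in \cite{AMZ}.

\section{More general $n$}

We now take the vacuum $\pi/2$ and any real $n>0$. Put $r=n/2$, $u=\pi/2-\varphi$ and $Y=\cos^2u$. Then
\[
V=\frac{Y(1-Y^r)^2}{2r^2(1-Y)}
\]
is even and analytic, with mass $1$ and $\gamma=3n+2>0$. On the kink,
\begin{equation}\label{WY}
Y=(1+rz^2)^{-1/r},\qquad W=\frac1{2r}\int_Y^1\frac{1-Y^r}{1-Y}\,dY=-\frac1{2r}\sum_{i\ge1}\binom ri\frac{(Y-1)^i}{i}.
\end{equation}
Suppose that $r$ is embedded as a unit of $\Z_p$. Then $V\in\Z_p[[Y-1]]$, and the series $Y-1=-z^2+\cdots$ and $\sin K\cos K=\sqrt{Y(1-Y)}$ are integral. Since $d/du=-2\sin u\cos u\,d/dY$, the integrality assumptions of Theorem \ref{cong} hold in all degrees. Assume that $V$ has small breathers, and take $m=2p-1$.

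\subsection{$n$ must be an even integer}

In (\ref{WY}), only the term $i=p$ can make $[z^{2p}]W$ non-integral. So (\ref{c1}) says that $p$ divides $\binom rp$. By Lucas' theorem, $\binom rp$ is congruent to the second $p$-adic digit of $r$. Hence
\begin{equation}\label{digit}
r\equiv a\pmod{p^2}\quad\text{for some integer } 0\le a<p .
\end{equation}

If $r$ is transcendental, we may send it to a transcendental element of $1+p+p^2\Z_p$, which contradicts (\ref{digit}).

If $r$ is algebraic, infinitely many primes split completely in its splitting field. For each large such prime, (\ref{digit}) holds for every conjugate $r_i$ of $r$, with some integer $a_i$. The trace $\sum r_i$ is a fixed rational number. It is congruent modulo $p^2$ to $\sum a_i=O(p)$, so the two are equal for large $p$. As the $a_i$ are nonnegative, they are bounded independently of $p$. The minimal polynomial of $r$ over $\Z$ then takes at $a_1$ a bounded value divisible by $p$, and so vanishes there. Thus $r$ is an integer.

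\subsection{Even $n\ge4$}

Let $r\ge2$ be an integer, and take large primes $p\equiv1\pmod r$, so that the $r$-th roots of unity lie in $\Z_p$. Now $2rW=G(Y)=\sum_{i=1}^r(1-Y^i)/i$, and
\[
\frac{W^2}{\psi^2}\frac{dz}z=\Phi(Y)\,dY,\qquad \Phi=-\frac{r\,G^2\,(1-Y)}{8Y^2(1-Y^r)^3}=\sum_{i\ge0}\Phi_i\,(Y-1)^i .
\]
Integrating term by term, we get $[z^{2p}]W^2/\psi^2\equiv-2\Phi_{p-1}$.

The rational function $\Phi$ vanishes at infinity. Its poles have order at most three and lie at $0$ and at the roots of unity $\zeta^r=1$, $\zeta\ne1$. In the partial fraction expansion, the terms of order two and three contribute multiples of $p$ to $\Phi_{p-1}$. Since $(1-\zeta)^p\equiv1-\zeta$, the simple terms give
\begin{equation}\label{Sigma}
\Phi_{p-1}\equiv\Sigma:=\operatorname{Res}_0\Phi+\sum_{\zeta}\frac{\operatorname{Res}_\zeta\Phi}{1-\zeta}\pmod p .
\end{equation}
(This is the familiar action of the Cartier operator on a rational differential.) It remains to show that $\Sigma$ is a nonzero rational number. Put
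\[
H=\sum_{i=1}^r\frac1i,\qquad A=\sum_{\substack{1\le i,l\le r\\ i+l>r}}\frac1{il},\qquad b=\binom{2+1/r}{2}=\frac{(2r+1)(r+1)}{2r^2}.
\]
From $G=H-Y+O(Y^2)$ we get $8\operatorname{Res}_0\Phi=r(H^2+2H)$. Near $\zeta$ we use the coordinate $\tau=Y^{-r}-1$. Then $dz/z=d\tau/2\tau$ and
\[
\psi^{-2}=r^2\tau^{-2}\big(\zeta^{-1}(1+\tau)^{2+1/r}-(1+\tau)^2\big),\qquad W=W(\zeta)+\tfrac14\psi^2+O(\tau^3).
\]
So $8\operatorname{Res}_\zeta\Phi=G(\zeta)^2(b/\zeta-1)+G(\zeta)/r$.

The function $P=G/(1-Y)$ is the polynomial $\sum_{l=0}^{r-1}Y^l\sum_{i=l+1}^r1/i$, and $P(1)=r$. Summing a polynomial over all $r$-th roots of unity gives $r$ times the sum of its coefficients of degree divisible by $r$. Removing the term $\zeta=1$, and using $\sum_{i+l=r+1}1/il=2H/(r+1)$, we obtain
\[
\sum_\zeta P=rH-r,\qquad \sum_\zeta PG=r(H^2-A),\qquad \sum_\zeta\zeta^{-1}PG=r\Big(H^2-A-\frac{2rH}{r+1}\Big).
\]
When these are inserted in (\ref{Sigma}), the terms linear in $H$ cancel. As $b>1$ and $A\le H^2$,
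\[
8\Sigma=rA-1+rb\,(H^2-A)\ \ge\ rH^2-1>0 .
\]
Thus (\ref{c2}) fails for all large $p\equiv1\pmod r$. This proves parts (a) and (b) of Theorem \ref{main}.

\subsection{The second class}

Let $\varphi_0^n=k\pi\ne0$. Put $\epsilon=1/k\pi$, $\tau=\varphi^n-k\pi$ and $u=n\varphi_0^{n-1}(\varphi-\varphi_0)$, so that $1+\epsilon\tau=(1+\epsilon u/n)^n$. The potential for $u$ satisfies
\[
\sqrt{2V}=(1+\epsilon u/n)^{1-n}\sin\tau,\qquad W=\int_0^\tau(1+\epsilon\tau)^{2/n-2}\sin\tau\,d\tau ,
\]
and $\gamma=2+4(n-1)(n-2)\epsilon^2/n^2>0$.

Take $m=p-1$. The number $\epsilon$ is transcendental, so we may send it to any transcendental element of $\Z_p$. Then $V$ is integral through degree $p$ and $\sqrt{2V}$ through degree $p-1$. The relation $z=K\exp\int_0^K\big((2V)^{-1/2}-u^{-1}\big)du$ shows that $K$ is integral through degree $p-1$. So Theorem \ref{cong} applies, and (\ref{c1}) requires
\[
[\tau^{p-1}]\,(1+\epsilon\tau)^{2/n-2}\sin\tau\equiv0\pmod p .
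\]
The left side is a polynomial in $\epsilon$ of degree at most $p-2$. Its linear coefficient $\pm(2/n-2)/(p-2)!$ is a unit for $n\ge2$ and large $p$. So some residue class modulo $p$ is not a root, and we embed $\epsilon$ in that class. This proves part (c).

\section{Cancellation of the poles}\label{poles}

Here we prove Theorem \ref{cancel}. We have to pass from a sequence of real $\kappa$ to imaginary $\kappa$. Analyticity at $\kappa=0$ is not available for this: when $V$ is not even, the poles at $\kappa^2=1/(4k^2-1)$, which come from $j=k$, can accumulate there. We use Watson's uniqueness theorem in a wide sector instead. The continuation in $x$ towards the poles of the envelope follows the idea of \cite{SK,GGSZ}. Working with the Fourier transform, after removing its exponential decay, is familiar from formal calculations such as \cite{AY}.

Fix a sequence of small breathers, and discard finitely many terms whenever needed. Write $u=\sum_lu_l(x)e^{ilt}$, and let $|u|=\sum_l|u_l|$, which is a Banach algebra norm. If $N_l$ are the Fourier coefficients of $N(u)$, then
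\begin{equation}\label{modes}
u_l''=(M-l^2)u_l+MN_l .
\end{equation}
Constants in $\lesssim$ are uniform along the sequence. We put
\[
\alpha=\sqrt{2/\gamma},\qquad a=\pi/2\kappa,\qquad S(x)=\kappa\sech\kappa x .
\]

\subsection{The breather for real and complex $x$}

Let $q=|u_1|$, and let $q_2$ be the $H^1$ norm in $t$ of the harmonics with $|l|\ge2$. By (\ref{flux}), $q$, $q_2$ and $u_0$ are uniformly small. The cube of the first harmonic has mean zero, so (\ref{flux}) also gives
\[
q_2^2+|u_1'|^2\lesssim\kappa^2q^2+u_0^2+q^2(|u_0|+q_2)+(|u_0|+q_2)^3+q^4 .
\]
Hence $q_2+|u_1'|\lesssim(\kappa+q)q+|u_0|$. The equation for $u_0$ now bounds $|u_0|+|u_0'|$ by a multiple of the convolution of $e^{-|x|}$ with $q^2+u_0^2$. Put $\tilde q(x)=\sup_ye^{-|x-y|/8}q(y)$. Iterating the bound gives $|u_0|+|u_0'|\lesssim\tilde q^{\,2}$. It follows that $\tilde q>0$, as $u\not\equiv0$, and that $|u_1'|<\tilde q/8$. If the supremum defining $\tilde q(x)$ were attained at $y\ne x$, we would have $|q'(y)|=q(y)/8=\tilde q(y)/8$, which is impossible. So $\tilde q=q$, and
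\begin{equation}\label{real}
|u_0|+|u_0'|\lesssim q^2,\qquad q_2+|u_1'|\lesssim(\kappa+q)q,\qquad |N_1|\lesssim(\kappa+q)q^2 .
\end{equation}
In particular $u_1''=(\kappa^2+O(q))u_1$ and $u_1\to0$. So $u_1$ decays exponentially, and it is asymptotic to a nonzero multiple of $e^{-\kappa x}$ as $x\to+\infty$.

\begin{lemma}\label{sector}
Translate $x$ and $t$ so that $u_1\sim2\alpha\kappa e^{-\kappa x}$ as $x\to+\infty$. For a large constant $R_0$, independent of the breather, $u$ extends holomorphically to $\mathcal D=\{|\Im x|\le\Re x+a-R_0\}$. There $|u|\lesssim|S|$ and $|u_{\pm1}-\alpha S|\lesssim|S|^3$.
\end{lemma}

\begin{proof}
We use the sectors $\mathcal D_c=\{|\Im x|\le\Re x-c\}$ and lower the vertex $c$ from $+\infty$ to $R_0-a$. Put $s=|S|$, $\lambda=\kappa+s$ and $\theta=e^{-(\Re x-c)/2}$. In these sectors $\lambda\lesssim1/R_0$ and $|S'|\lesssim\lambda s$, so $s$ and $\lambda$ vary slowly. Define
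\[
v_{\pm1}=u_{\pm1}-\alpha S,\qquad v_0=u_0+2f_2u_1u_{-1},\qquad v_{\pm2}=u_{\pm2}-\tfrac13f_2u_{\pm1}^2,
\]
and $v_l=u_l$ for $|l|\ge3$. The hypothesis to be propagated is that $u$ is holomorphic in $\mathcal D_c$, with
\begin{equation}\label{boot}
|v_{\pm1}|+|v_{\pm1}'|\le s^2,\qquad \sum_{l\ne\pm1}|v_l|\le C_1s^2 .
\end{equation}

For large $c$, depending on $\kappa$, this follows from the usual stable manifold argument. Integrate (\ref{modes}) from $+\infty$, except for the decaying part of $u_0$, which is integrated from $c$. With the weight $e^{-\kappa\Re x}$ this is a contraction both on $[c,\infty)$ and on $\mathcal D_c$. It gives the holomorphic extension and $v_{\pm1},v_{\pm1}'=O(e^{-3\kappa\Re x})$. The other harmonics have a forcing $\lesssim s^2$, and the formulas below bound them by a fixed multiple of $s^2$.

Now assume (\ref{boot}). In the rest of this proof, $O(\cdot)$ may depend on $C_1$ but not on $R_0$, $c$ or the breather. We have $u_{\pm1}=O(s)$, $u_{\pm1}'=O(\lambda s)$ and $u_{\pm1}''=O(\lambda^2s)$. Let $F_l=v_l''-(M-l^2)v_l$. For $|l|\ge2$ and $\mu=\sqrt{l^2-M}$,
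\[
v_l(x)=\frac1{2i\mu}\int_0^{\infty e^{i\pi/4}}e^{i\mu y}F_l(x+y)\,dy-\frac1{2i\mu}\int_0^{\infty e^{-i\pi/4}}e^{-i\mu y}F_l(x+y)\,dy .
\]
The paths stay in $\mathcal D_c$, and the kernels are bounded by $e^{-|y|}$. For $l=0$ we use the kernels $e^{-\sqrt M(x-y)}$ on the segment from $c$ to $x$ and $e^{-\sqrt M(y-x)}$ from $x$ to $+\infty$. There is also a boundary term at $c$. By (\ref{real}) it is at most $C s^2\theta$, with $C$ independent of $C_1$.

The odd harmonics with $l\ne\pm1$ have total forcing $O(s^3)$, so they are $O(s^3)$. Given this, the definition of $v_0$ and $v_{\pm2}$ makes the total forcing of the even harmonics $O(\lambda^2s^2)$. They are therefore bounded by $Cs^2\theta+O(\lambda^2s^2)$. Inserting these bounds in (\ref{modes}) gives
\[
u_{\pm1}''=\kappa^2u_{\pm1}-\gamma u_{\pm1}^2u_{\mp1}+O\big(s^3(\lambda^2+\theta)\big).
\]
So $y_\pm=v_1\pm v_{-1}$ satisfy
\[
y_\pm''=\big(\kappa^2-(4\pm2)S^2\big)y_\pm+O\big(s^3(\lambda^2+\theta)\big),\qquad y_\pm=o(e^{-\kappa\Re x}).
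\]
We claim that $|y_\pm|+|y_\pm'|=O(s^3)$. Integrate from $+\infty$ along a horizontal line, and fix a small $\delta>0$. At distance at least $\delta/\kappa$ from $\pm ia$, the claim follows from Gronwall's inequality in the variable $\kappa x$. The term $s^3\theta$ contributes $O(s^3)$, because $\theta$ decays on a unit scale.

On a line that passes closer to $ia$, say, $\theta$ is negligible. Let $\xi=\Re x$. For $|a-\Im x|\le\xi\le\delta/\kappa$ the coefficient is at most $7/\xi^2$ in modulus and the forcing is $O(\xi^{-5})$. Since $(\xi^{-3})''=12\,\xi^{-5}$, a multiple of $\xi^{-3}$ is a majorant, and so $y_\pm=O(\xi^{-3})$ and $y_\pm'=O(\xi^{-4})$. On the remaining part of the line in $\mathcal D_c$, $s$ is comparable to a constant and the length is $O(1/s)$, so Gronwall's inequality applies again. This proves the claim.

If we choose first $C_1$ and then $R_0$ large, (\ref{boot}) is improved by any fixed factor. With $x$ as the evolution variable, (\ref{eq}) has an analytic local flow in the norm $\sum(|u_l|+|u_l'|/(1+|l|))$, and the integral formulas above also control $u_l'$. This flow extends $u$ and (\ref{boot}) to a sector with a smaller vertex, by a step independent of $c$. So we reach $c=R_0-a$.
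\end{proof}

Apply the lemma to $u(x,t)$ and to $u(-x,t)$. We obtain centres $x_\pm$ such that $q=\alpha S(x-x_\pm)+O(\kappa^3)$ for $\pm(x-x_\pm)\ge R_0-a$. Since $\sech(0.45\pi)<\frac12$, a one-humped breather has $x_+-x_-\le0.9a$. Both approximations then hold on $[x_+-a/2,x_+]$. This forces $x_+-x_-=O(\kappa)$, and the two phases agree up to $O(\kappa^2)$. After a further translation of size $O(\kappa)$ from this common centre and phase, we may assume that
\begin{equation}\label{centre}
\int u_1\,dx>0,\qquad \int x\,\Re u_1\,dx=0 .
\end{equation}
Enlarging $R_0$, we find that $u$ is holomorphic in $\mathcal D\cup(-\mathcal D)$ and that $|u|\lesssim|S|$ there.

Next we show that the tails are almost periodic in the imaginary direction. For $|\Im y|\le|\Re y|-R_0$ put $\Delta(y,t)=u(y-ia,t)-u(y+ia,t+\pi)$. We claim that
\begin{equation}\label{Delta}
|\Delta(y)|\lesssim e^{-\frac34|\Re y|}.
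\end{equation}
Take $\Re y>0$. The function $\Delta$ solves the linear equations $\Delta_l''=(M-l^2)\Delta_l+(\mathcal W\Delta)_l$, where $|\mathcal W|\lesssim1/R_0$ and $\mathcal W$ decays like $e^{-\kappa\Re y}$. Also $\Delta_{\pm1}=o(e^{-\kappa\Re y})$, because $S(y-ia)=-S(y+ia)$. So every harmonic with $l\ne0$ is given by integration from $+\infty$, and $\Delta_0$ is treated like $v_0$ above. These integral equations improve any decay rate $r\geq\kappa$ to $\min(r+\kappa,\frac34)$. Hence $\sup e^{\frac34\Re y}|\Delta|$ is finite. In this norm the integral operators have size $O(1/R_0)$, so the supremum is controlled by the boundary term of $\Delta_0$ at the vertex. This proves (\ref{Delta}).

\subsection{A convolution equation}

Define $B=(B_l)$ by
\[
B_l(\xi)=\big(e^{a\xi}-(-1)^le^{-a\xi}\big)\,\frac1{2\pi}\int e^{-i\xi x}u_l(x)\,dx .
\]
In the first term move the contour to $\Im x=-a$, and in the second to $\Im x=a$. Avoid $\mp ia$ by semicircles of radius $\rho=2R_0$ inside the strip. The straight parts combine into the integral of $e^{-i\xi y}\Delta(y)$ over $|y|\ge\rho$. By (\ref{Delta}) we may rotate these two half-lines by $-\beta$, for $0\le\beta\le\pi/12$. Thus $B$ is holomorphic in the union of the strips $\Sigma(\beta,\frac23)$, where
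\[
\Sigma(\beta,h)=\{|\Im(e^{-i\beta}\xi)|<h\},
\]
and there $|B(\xi)|=\sum_l|B_l(\xi)|\lesssim e^{\rho|\xi|}$. We have $B_l(0)=0$ for even $l$ and $B_{\pm1}(0)\to\alpha$. By (\ref{centre}),
\begin{equation}\label{norm}
B_1(0)=B_{-1}(0),\qquad B_1'(0)+B_{-1}'(0)=0 .
\end{equation}

To find what becomes of products, let $\epsilon,\epsilon'=\pm1$ and $\tau_\epsilon(A)=(e^{2A}+\epsilon)/(e^{2A}-\epsilon)$. Then
\[
\frac{e^{A+A'}-\epsilon\epsilon'e^{-A-A'}}{(e^A-\epsilon e^{-A})(e^{A'}-\epsilon'e^{-A'})}=\tfrac12\big(\tau_\epsilon(A)+\tau_{\epsilon'}(A')\big).
\]
Split $\tau_\epsilon$ into the sign function and a decaying part. If $B$ and $C$ are the transforms of two harmonics with parities $(-1)^l=\epsilon$ and $(-1)^{l'}=\epsilon'$, the transform of their product is
\begin{equation}\label{star}
B\star C=B*C+Q_\epsilon(B,C)+Q_{\epsilon'}(C,B),\qquad (B*C)(\xi)=\int_0^\xi B(\zeta)C(\xi-\zeta)\,d\zeta,
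\end{equation}
where
\[
Q_\epsilon(B,C)(\xi)=\kappa\int_0^\infty\big[B(\kappa r)C(\xi-\kappa r)-B(-\kappa r)C(\xi+\kappa r)\big]\frac{\epsilon\,dr}{e^{\pi r}-\epsilon}.
\]
For $\xi\in\Sigma(\beta,h)$ we rotate the path so that $\arg(\kappa r)=\beta$. We extend $\star$ and $*$ to sequences by convolution in $l$. Both preserve the condition that $B_l(0)=0$ for even $l$, which we impose from now on. Let $N^\star$ and $N^*$ denote the series $N$ formed with these products, the powers being taken from left to right. Then (\ref{modes}) becomes
\begin{equation}\label{conv}
(\sigma+\kappa^2)B+MN^\star(B)=0,\qquad (\sigma B)_l=(\xi^2+1-l^2)B_l .
\end{equation}
This equation makes sense for complex $\kappa$.

\subsection{Complex $\kappa$}

Let $\mu_l=\sqrt{l^2-1}$ and $\sin\beta_*=1/(\mu_d+\mu_{d+1})$, so that $0<\beta_*<\pi/12$. The strip $\Sigma(\beta_*,\frac12)$ contains $\pm\mu_d$ but not $\pm\mu_{d+1}$ or $\pm i$. Fix $\delta_0>0$ so small that all this remains true, with a margin, for $|\beta-\beta_*|<2\delta_0$ and half-widths in $[\frac12-\delta_0,\frac12]$. Consider the sector
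\[
\mathcal V=\{0<|\kappa|<\kappa_0,\ |\arg\kappa-\beta_*|<\pi/2+\delta_0\},
\]
whose opening exceeds $\pi$. Call $\beta$ admissible for $\kappa\in\mathcal V$ if $|\beta-\beta_*|<2\delta_0$ and $|\arg\kappa-\beta|<(\pi-\delta_0)/2$. Let $\Omega_\delta(\kappa)$ be the union of the strips $\Sigma(\beta,\frac12-\delta)$ over admissible $\beta$. By Cauchy's theorem, (\ref{star}) does not depend on which admissible strip containing $\xi$ is used.

For functions holomorphic in $\Omega_\delta(\kappa)$ put
\[
\|B\|_\delta=\sup|B(\xi)|/h(\xi),\qquad h(\xi)=\frac{Re^{R|\xi|}}{1+R^2|\xi|^2}.
\]
Then $\|B*C\|_\delta\le4\pi\|B\|_\delta\|C\|_\delta$. The transforms of the breathers have norm $\lesssim1/R$ for $R\ge2\rho$. We fix $R$ so large that the series $N^*$ converges with a wide margin on a ball containing them.

For functions holomorphic in $(\xi,\kappa)$ we use norms of Nagumo and Gevrey type,
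\[
[B]_k=\sup_{\kappa\in\mathcal V,\ 0<\delta\le\delta_0}(\delta/k)^k\|B\|_\delta,\qquad \tn B=\sum_{k\ge0}\frac{\varrho^k}{k!}\,[\partial_\kappa^kB]_k ,
\]
where $(\delta/k)^k=1$ for $k=0$. Cauchy's estimate gives $[\partial_\xi B]_{k+1}\lesssim[B]_k$. Since $(\delta/(k+k'))^{k+k'}\le(\delta/k)^k(\delta/k')^{k'}$, the Leibniz rule gives $\tn{B*C}\le4\pi\tn B\,\tn C$ and $\tn{\kappa B}\le(\kappa_0+\varrho)\tn B$. For small $\kappa_0$ and $\varrho$ we also have
\begin{equation}\label{Q}
\|Q_\epsilon(B,C)\|_\delta\lesssim|\kappa|\,\|B\|_\delta\|C\|_\delta,\qquad \tn{Q_\epsilon(B,C)}\lesssim(\kappa_0+\varrho)\,\tn B\,\tn C .
\end{equation}
To see this, note that the kernel decays exponentially, uniformly on admissible rays. For $\epsilon=1$ its pole is removed by writing $B=\xi\tilde B$, where $\|\tilde B\|_\delta\lesssim\|B\|_\delta$. This gives the first bound. Under the integral, $\partial_\kappa$ acts on each factor as $\partial_\kappa\pm r\partial_\xi$. If $i$ and $i'$ derivatives in $\xi$ fall on the two factors, the integral over $r$ is at most $C^{i+i'+1}(i+i')!$, and the norm supplies the factor $\varrho^{i+i'}/i!\,i'!$. The sum over $i$ and $i'$ converges, which gives the second bound.

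By Montel's theorem, a subsequence of the transforms converges locally uniformly, harmonic by harmonic, to some $B^0$. The convergence holds in $\|\cdot\|_0$. Indeed, $e^{\rho|\xi|}/h(\xi)\to0$ at infinity, and (\ref{conv}) bounds the high harmonics uniformly, since $|\xi^2-\mu_l^2|\gtrsim(l+|\xi|)^2$ on our domains for $l>d$. The limit satisfies (\ref{norm}), $B^0_{\pm1}(0)=\alpha$ and $\sigma B^0+N^*(B^0)=0$. The linearisation of this equation is
\[
\mathcal Pv=\sigma v+\mathcal M*v,\qquad \mathcal M=\sum_{i\ge2}if_i\,(B^0)^{*(i-1)} .
\]
It is not surjective, because of the zeros of $\sigma$, but we only need a left inverse.

\begin{lemma}\label{left}
There is a linear operator $\Lambda$, given by one formula on all the domains $\Omega_\delta(\kappa)$ and uniformly bounded on them, such that $\Lambda\mathcal Pv=v$ whenever $v$ and $\mathcal Pv$ have finite norm and $v$ satisfies (\ref{norm}).
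\end{lemma}

\begin{proof}
We first recover the Taylor coefficients. Write $v_l=\sum_{k\ge1}v_{l,k}\,\xi^{k-1}/(k-1)!$. Then $*$ is convolution in the index $k$, and $(\xi^2v)_{l,k+2}=k(k+1)v_{l,k}$. The equation for $B^0$ gives $B^0_{l,1}=0$ for $l\ne\pm1$, $B^0_{0,2}=-2f_2\alpha^2$ and $B^0_{\pm2,2}=f_2\alpha^2/3$.

For $l\ne\pm1$, the coefficient $(\mathcal Pv)_{l,k}$ equals $(1-l^2)v_{l,k}$ plus terms of smaller index $k$. Use this to eliminate $v_{0,k+1}$ and $v_{\pm2,k+1}$ from $(\mathcal Pv)_{\pm1,k+2}$. Since $\gamma\alpha^2=2$, what remains is
\[
k(k+1)v_{\pm1,k}-4v_{\pm1,k}-2v_{\mp1,k}
\]
plus terms already determined. So $v_{1,k}+v_{-1,k}$ is determined unless $k=2$, and $v_{1,k}-v_{-1,k}$ is determined unless $k=1$. These two exceptions vanish by (\ref{norm}). For each $L$ we thus obtain a linear map $\mathcal T$ such that $\mathcal T\mathcal Pv$ is the Taylor polynomial of $v$ of degree less than $2L$. The recursion shows that $\mathcal T$ and $\mathcal P\mathcal T$ are bounded.

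Let $\chi=(\xi^2/(\xi^2+4))^L$, $g=\mathcal Pv$ and $v=\mathcal Tg+\chi\tilde v$. Then
\begin{equation}\label{J}
(\sigma+J)\tilde v=(g-\mathcal P\mathcal Tg)/\chi,\qquad J\tilde v=\chi^{-1}\big(\mathcal M*(\chi\tilde v)\big).
\end{equation}
Multiplication by $\sigma$ has the following left inverse $\mathcal R$. For $l=0$ and $|l|>d$, divide by $\xi^2+1-l^2$. For $1\le|l|\le d$, first subtract the linear polynomial that interpolates at $\pm\mu_{|l|}$ (a double point if $|l|=1$), and then divide. These points are uniformly interior, so $\|\mathcal RX\|_\delta\lesssim\|X/(1+|\xi|)\|_\delta$. Moreover,
\[
|J\tilde v(\xi)|\le\|\mathcal M\|_\delta\|\tilde v\|_\delta\,|\xi|\int_0^1\left|\frac{\chi(t\xi)}{\chi(\xi)}\right|h(t\xi)\,h\big((1-t)\xi\big)\,dt .
\]
On our domains $|\xi^2/(\xi^2+4)|$ increases strictly along rays from $0$, because each of their points has $|\xi|<2$ or $\Re\xi^2\ge0$. So $J$ is bounded uniformly in $L$, and the integral tends to zero as $L\to\infty$, uniformly for bounded $\xi$. Hence $\|\mathcal RJ\|\le\frac12$ for large $L$, and we recover $\tilde v$ by applying $(1+\mathcal RJ)^{-1}\mathcal R$ to (\ref{J}).

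For general $g$ we define $\Lambda g$ by the same formulas, after removing from $g-\mathcal P\mathcal Tg$ its Taylor polynomial of degree less than $2L$. That polynomial is zero when $g=\mathcal Pv$.
\end{proof}

The operator $\Lambda$ commutes with $\partial_\kappa$, so it is also bounded for $\tn\cdot$. With $B=B^0+v$, equation (\ref{conv}) reads $\mathcal Pv+\mathcal N(v)=0$, where
\[
\mathcal N(v)=\kappa^2B+MN^\star(B)-N^*(B^0)-\mathcal M*v .
\]
By (\ref{Q}), $\tn{\mathcal N(0)}\lesssim\kappa_0+\varrho$, and on a ball of small radius $r_0$ the Lipschitz constant of $\mathcal N$ is $\lesssim r_0+\kappa_0+\varrho$. Choose $r_0$, and then $\kappa_0$ and $\varrho$, small. The map $v\mapsto-\Lambda\mathcal N(v)$ is then a contraction, and its fixed point $v(\xi,\kappa)$ satisfies $\tn v\lesssim\kappa_0+\varrho$.

We claim that the defect $\mathcal G=\mathcal Pv+\mathcal N(v)$ vanishes identically. For each fixed real $\kappa$, the same map is a contraction on the ball of radius $r_0$ for $\|\cdot\|_0$. Far along our subsequence, the transform of the breather minus $B^0$ lies in that ball. By Lemma \ref{left} it is a fixed point, so it equals $v(\cdot,\kappa)$. Hence $\mathcal G$ vanishes at a sequence of real $\kappa\to0$.

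Fix $l$, and fix $\xi$ with $|\xi|<\frac14$. Our norms give $|\partial_\kappa^k\mathcal G_l|\le C^{k+1}(k!)^2$ in $\mathcal V$. So every derivative has a limit at $\kappa=0$, and all these limits are zero because zeros accumulate there. Taylor's formula then gives $|\mathcal G_l|\le C^{k+1}k!\,|\kappa|^k$ for every $k$. Watson's theorem \cite{Balser} states that a holomorphic function with these bounds in a sector of opening greater than $\pi$ is zero. By continuation in $\xi$, $\mathcal G\equiv0$. Therefore $B=B^0+v$ solves (\ref{conv}) exactly for all $\kappa\in\mathcal V$.

\subsection{Back to the tail series}

Let $\xi=i\kappa m'$ lie in an admissible strip $\Sigma(\beta,\frac12)$, where $m'\geq1$ and $(-1)^{m'}=\epsilon\epsilon'$. Then $\tau_{\epsilon'}(a(\xi-\zeta))=-\tau_\epsilon(a\zeta)$. So (\ref{star}) is the integral of $\frac12B(\zeta)C(\xi-\zeta)\tau_\epsilon(a\zeta)$, taken anticlockwise around the region between the lines $e^{i\beta}\mathbb R$ and $\xi+e^{i\beta}\mathbb R$. (At the two ends $\tau_\epsilon\to\pm1$ exponentially, and by Cauchy's theorem the limiting values produce the term $B*C$.) The poles of $\tau_\epsilon(a\zeta)$ have residue $1/a$. We obtain the Abel--Plana formula
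\[
(B\star C)(i\kappa m')=2i\kappa\sum_{\substack{0<k<m'\\(-1)^k=\epsilon}}B(i\kappa k)\,C\big(i\kappa(m'-k)\big).
\]

Now let $\kappa_*=i\sqrt{(d^2-1)/(m^2-1)}$, which corresponds to the value of $\eta$ in Theorem \ref{cancel}. For large $m$ it lies in $\mathcal V$, and $i\kappa_*m$ is close to $-\mu_d$. So for $\kappa$ near $\kappa_*$, all the points $i\kappa m'$ with $1\le m'\le m$ lie in the admissible strips. Put
\[
c_{m',l}(\kappa)=2i\kappa\,B_l(i\kappa m',\kappa),\qquad l\equiv m'\pmod 2 .
\]
These functions are holomorphic near $\kappa_*$. By (\ref{conv}) and the Abel--Plana formula, the series $\sum c_{m',l}\,e^{-m'\kappa x+ilt}$ solves (\ref{eq}) through order $m$ in $e^{-\kappa x}$. At first order this forces $c_{1,l}=0$ for $l\ne\pm1$. Also $c_{1,\pm1}\ne0$, because $B_{\pm1}(i\kappa,\kappa)$ is close to $\alpha$.

For all but countably many $\kappa$ the higher orders are uniquely determined by the first. Hence, for $j+k\le m$,
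\[
b_{jk}\Big(-\frac1{1+\kappa^2}\Big)=\frac{c_{j+k,\,j-k}}{c_{1,1}^{\,j}\,c_{1,-1}^{\,k}} .
\]
The right side is holomorphic at $\kappa_*$. This proves Theorem \ref{cancel}, and with it Theorems \ref{cong} and \ref{main}. \qed

\section{Final Comments and Further Work}

We have proved the conclusion of \cite{AMZ} for one-humped breathers near the mass threshold. In this regime the Sine Gordon model is the only model of the first class with integer $n$ that has breathers. At the vacuum $\pi/2$ there are no exceptional real values of $n$ either, however close $n$ is to $2$. Theorems \ref{cancel} and \ref{cong} apply to any focusing analytic vacuum, and the second of them uses only the static kink.

We have not proved that breathers of every kind are absent. Our argument does not cover large amplitudes, which include the initial configurations of \cite{AMZ}. It does not cover lower frequencies, although for even potentials it is shown in \cite{GGSZ} that the fundamental frequency of a sufficiently small breather must be close to the mass. Like \cite{GGSZ}, it does not exclude breathers with several humps, in which the radiation from different humps might cancel. The vacuum $0$ of the second class, where $\gamma=0$ for $n\ge2$, also remains open.

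Finally, Theorem \ref{cancel} imposes infinitely many algebraic equations on finitely many free Taylor coefficients. It is natural to expect that the Sine Gordon potential is their only focusing solution, up to scaling, but we have not shown this.

\begin{thebibliography}{99}
\bibitem{Bazeia} D. Bazeia, L. Losano, J.M.C. Malbouisson and R. Menezes, Classical behavior of deformed sine-Gordon models, Physica D {\bf 237} (2008) 937, arXiv:0708.1740.
\bibitem{AMZ} A. Alibek, R. Myrzakulov and W.J. Zakrzewski, Some properties of deformed Sine Gordon models, arXiv:0807.2715.
\bibitem{FZ} L.A. Ferreira and W.J. Zakrzewski, The concept of quasi-integrability: a concrete example, JHEP 05 (2011) 130, arXiv:1011.2176.
\bibitem{SK} H. Segur and M.D. Kruskal, Nonexistence of small-amplitude breather solutions in $\phi^4$ theory, Phys. Rev. Lett. {\bf 58} (1987) 747.
\bibitem{Denzler} J. Denzler, Nonpersistence of breather families for the perturbed sine Gordon equation, Commun. Math. Phys. {\bf 158} (1993) 397. Number-theoretic arguments appear in its sequel, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 12} (1995) 201.
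\bibitem{BMW} B. Birnir, H.P. McKean and A. Weinstein, The rigidity of sine-Gordon breathers, Comm. Pure Appl. Math. {\bf 47} (1994) 1043.
\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Nonexistence of small, odd breathers for a class of nonlinear wave equations, arXiv:1607.06421.
\bibitem{KM} M. Kowalczyk and Y. Martel, Asymptotic analysis of small energy breathers for the nonlinear Klein-Gordon equation, arXiv:2511.20553; Asymptotic analysis of breathers of the $\phi^4$ equation near the constant solution, arXiv:2612.39696.
\bibitem{Ki} S. Kichenassamy, Breather solutions of the nonlinear wave equation, Comm. Pure Appl. Math. {\bf 44} (1991) 789, arXiv:1709.07787.
\bibitem{GGSZ} O.M.L. Gomide, M. Guardia, T.M. Seara and C. Zeng, On small breathers of nonlinear Klein-Gordon equations via exponentially small homoclinic splitting, arXiv:2107.14566.
\bibitem{AY} T.R. Akylas and T.-S. Yang, On short-scale oscillatory tails of long-wave disturbances, Stud. Appl. Math. {\bf 94} (1995) 1.
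\bibitem{Balser} W. Balser, \emph{From Divergent Power Series to Analytic Functions}, Lecture Notes in Mathematics 1582, Springer (1994).
\end{thebibliography}

\end{document}
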